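\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\g}{\mathfrak{g}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf The $G_2$ sphere without the Einstein condition}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\small\bf Abstract}
\end{center}

\begin{small}
The $G_2$ structure of Albuquerque and Salavessa on the unit tangent bundle $S_M$ of an oriented Riemannian 4-manifold is co-calibrated exactly when $M$ is Einstein. We show that $S_M$ has a canonical co-calibrated structure for every $M$, equal to theirs in the Einstein case. We then determine all co-calibrated structures in the natural family, with arbitrary functions on $S_M$ as coefficients. They depend on three free functions on $M$, and further solutions occur exactly when $M$ has a conformally flat open subset. The metric of $S_M$ has to change: a co-calibrated structure, natural or not, with the Sasaki metric and associative fibres forces $M$ to be Einstein. We also find all natural nearly parallel structures.
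\end{small}

\section{Introduction}

A $G_2$ structure on a 7-manifold is a positive 3-form $\phi$. Among the classes of Fern\'andez and Gray \cite{FG}, the co-calibrated one, $\dx{*\phi}=0$, is remarkably large: Crowley and Nordstr\"om \cite{CN} proved that every closed spin 7-manifold has such a structure. Their h-principle gives no control of the metric or of the calibrated submanifolds, so constructions attached to a given geometry keep their interest.

One such construction is due to Albuquerque and Salavessa \cite{AS}. They define a structure $\phi_0$ on the unit tangent bundle $S_M$ of any oriented Riemannian 4-manifold. It induces the Sasaki metric, has associative fibres, is never parallel, and is co-calibrated if and only if $M$ is Einstein. The form $\phi_0$ is a combination of five invariant 3-forms, and the positive combinations of these with coefficients in $C^\infty(S_M)$ are called \emph{natural}. They were studied by Albuquerque in \cite{A2}. He showed that none is closed, and he solved the co-calibration equation when the metric is the Sasaki metric and when the coefficients are constant. In both cases $M$ must be Einstein. He records the question whether a co-calibrated natural structure exists for every metric on $M$, and answers it negatively for constant coefficients. The recent preprint \cite{A3} returns to calibrations made from these forms. Only excerpts of it were available to us, so we cannot compare with it in detail.

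Here we treat the whole natural family. The answer to the question becomes positive, by an explicit formula (Theorem \ref{canon}), and Theorem \ref{class} gives all the solutions. Over the support of the Weyl tensor the fibres are necessarily associative and the solutions are explicit. Over conformally flat regions there is one more function, subject only to a linear system like John's ultrahyperbolic equations \cite{John}. In Theorem \ref{np} we show that a natural structure is nearly parallel only over a space form of positive curvature, and is then locally the known structure of the Stiefel manifold \cite{FKMS}. In \cite{A2} this question is treated for constant coefficients under a further algebraic restriction. None of these results needs completeness.

We also strengthen the two negative statements of \cite{AS} beyond the natural family. Theorem \ref{sasaki} derives the Einstein condition from any co-calibrated structure with the Sasaki metric which has associative fibres or, more generally, stays co-calibrated for three radii of the fibres. We have not been able to decide whether one radius suffices with no hypothesis on the fibres. Proposition \ref{top} excludes all parallel structures when $M$ is compact.

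The invariant forms and their derivatives come from \cite{AS,A1}. In particular Theorem \ref{canon} can be read off from the formula for $\dx\alpha_2$ in \cite{A1}; the work lies in the other theorems. The closed forms $\mu\wedge\sigma$ below are Poincar\'e--Cartan forms in the sense of \cite{BGG}. The divergence-free frames met in Theorem \ref{sasaki} are the generalized Killing spinors on $S^3$ of Moroianu and Semmelmann \cite{MS}; our proof does not require their classification.

\section{Riemannian geometry of the sphere bundle}

\subsection{Recalling the structure equations}

Let $M$ be a connected oriented Riemannian 4-manifold, with curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, Ricci tensor $r$, trace-free Ricci tensor $r_0$ and Weyl tensor $W$. Let $f:S_M\to M$ be the projection. Take a local direct orthonormal frame $e_0,\dots,e_3$ of $f^*TM$ with $e_0=u$ at the point $u\in S_M$. Let $e^a$ be the dual horizontal 1-forms and write $\nabla e_b=\sum\omega^a_be_a$. Put $\mu=e^0$ and $v^i=\omega^i_0$. The coframe $\mu,e^i,v^i$ is orthonormal for the Sasaki metric. The vector dual to $\mu$ is the geodesic spray $\xi$.

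Indices $i,j,k,m$ run over $1,2,3$, except when they label the $\alpha_k$ and their coefficients. We write $e^{(i)}=e^j\wedge e^k$ for $(i,j,k)$ cyclic, and likewise for other triples. With $D$ the covariant exterior derivative of $(\omega^i_j)$, Cartan's equations read
\begin{equation}\label{cartan}
\dx\mu=-\beta,\qquad De^i=\mu\wedge v^i,\qquad Dv^i={\cal R}^i,
\end{equation}
where $\beta=\sum e^i\wedge v^i$ and ${\cal R}^i=\langle R(\cdot,\cdot)u,e_i\rangle$. Global 3-forms $\alpha_k$ are defined by
\[ \zeta^{123}=\alpha_0+\tau\alpha_1+\tau^2\alpha_2+\tau^3\alpha_3,\qquad\zeta^i=v^i+\tau e^i, \]
for an indeterminate $\tau$. Since $\beta=\sum e^i\wedge\zeta^i$ and $\zeta^i\wedge\zeta^{123}=0$, we have
\begin{equation}\label{alg}
\beta\wedge\alpha_k=0,\qquad e^i\wedge\alpha_k=-v^i\wedge\alpha_{k+1}\qquad(\alpha_4=0).
\end{equation}
The structure of \cite{AS} and its dual are
\[ \phi_0=\alpha_0-\alpha_2+\mu\wedge\beta,\qquad *\phi_0=-\tfrac12\beta^2+\mu\wedge(\alpha_3-\alpha_1). \]

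We denote by $\dx_V$ the exterior derivative along the fibres. For a function with $\dx p=(\xi p)\mu+\sum(X_ip)e^i+\sum(Y_ip)v^i$ we thus have $\dx_Vp=\sum(Y_ip)v^i$, and we define
\[ Jp=\sum(X_ip)v^i,\qquad\rho=\sum r(u,e_i)v^i=\tfrac12\dx_V\bigl(r(u,u)\bigr). \]

\subsection{The derivatives of the invariant forms}

The sign $\equiv$ means equality modulo $\mu$.

\begin{prop}\label{der}
We have
\[ \dx\alpha_0\equiv\tfrac12\rho\wedge\alpha_2+\sum S_{im}\,e^{(m)}\wedge v^{(i)},\qquad\dx\alpha_1\equiv\rho\wedge\alpha_3,\qquad\dx\alpha_2\equiv\dx\alpha_3\equiv0, \]
where $S$ is symmetric. It vanishes on a non-empty open subset of the fibre over $x$ if and only if $W_x=0$.
\end{prop}
\begin{proof}
Write ${\cal R}^i\equiv\sum C_{im}e^{(m)}$ and let $S$ be the symmetric part of $C$. For $(i,j,k)$ cyclic,
\[ C_{ij}-C_{ji}=\langle R(e_k,e_i)u,e_i\rangle-\langle R(e_j,e_k)u,e_j\rangle=-r(u,e_k). \]
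By (\ref{cartan}), $\dx\alpha_0\equiv\sum C_{im}e^{(m)}\wedge v^{(i)}$ and $\dx\alpha_1\equiv\alpha_3\wedge\sum_{\rm cyclic}(C_{ij}-C_{ji})v^k$. Also $\dx\alpha_2\equiv\sum e^{(i)}\wedge{\cal R}^i\equiv0$ and $\dx\alpha_3\equiv0$. The formulas follow.

Up to sign, $C_{im}$ is the curvature operator evaluated on $*(u\wedge e_m)$ and $u\wedge e_i$. The scalar part contributes zero, and the part $r_0$, which anticommutes with $*$, contributes a skew matrix. So $S_{im}=\pm\langle W{*}(u\wedge e_m),u\wedge e_i\rangle$. If $S$ vanishes on an open subset of a fibre, it vanishes on the whole fibre by analyticity. Then the algebraic curvature operator $W*=W^+-W^-$ has zero sectional curvatures, and $W_x=0$. The converse is clear.
\end{proof}

\section{The co-calibrated structures}

\subsection{The natural forms}

A natural $G_2$ structure is a positive 3-form in the $C^\infty(S_M)$-span of $\alpha_0,\dots,\alpha_3$ and $\mu\wedge\beta$. For $p=(p_0,\dots,p_3)$ put
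\[ \Delta(p)=4(p_1^2-p_0p_2)(p_2^2-p_1p_3)-(p_1p_2-p_0p_3)^2. \]

\begin{prop}\label{lin}
With a suitable orientation, the natural structures are given by
\begin{equation}\label{nat}
\phi=N\kappa\,\mu\wedge\beta+\re\Omega,\qquad*\phi=-\tfrac12\kappa^2\beta^2-N\mu\wedge\im\Omega,\qquad\Omega=w\zeta^{123}.
\end{equation}
Here $N\in\R^*$, $w\in\C^*$ and $\tau=x+iy$, $y>0$, are arbitrary functions, and $\kappa=|w|^{2/3}y$. Up to the sign of $\phi$, they correspond bijectively to the 4-forms
\begin{equation}\label{psi}
\psi=*\phi=-\tfrac h2\beta^2+\mu\wedge\sigma,\qquad\sigma=\sum p_k\alpha_k,
\end{equation}
with $h>0$ and $\Delta(p)>0$. A fibre is associative if and only if $p_0$ vanishes on it.
\end{prop}
\begin{proof}
At each point $\phi$ is invariant under $SO(3)$ acting on $(e^i)$ and $(v^i)$ together, and so is its metric. Hence $\xi$ is orthogonal to $\ker\mu$, which inherits an invariant $SU(3)$ structure. Its complex structure commutes with $SO(3)$. After conjugation if necessary, the $(1,0)$-forms are therefore spanned by the $\zeta^i$ for some $\tau$ with $y>0$. Its Hermitian form is a multiple of $\beta$. Thus $\phi$ is $\phi_0$ with $\mu$ replaced by $N\mu$ and $v^j+ie^j$ by $w^{1/3}\zeta^j$. This is (\ref{nat}), and every such substitution gives a positive form.

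It follows that $h=\kappa^2$ and $p_k=\re(w'\tau^k)$ with $w'=iNw$. Then $\Delta=4|w'|^4y^6>0$. Conversely, put $(m_0,m_1,m_2)=(p_2^2-p_1p_3,\ p_0p_3-p_1p_2,\ p_1^2-p_0p_2)$. One has $m_0p_k+m_1p_{k+1}+m_2p_{k+2}=0$ for $k=0,1$. If $\Delta>0$, the polynomial $m_0+m_1\tau+m_2\tau^2$ has a unique root with $y>0$, and the recurrence gives $p_k=\re(w'\tau^k)$ for a unique $w'\ne0$. Now $h$ determines $|w|$, and $w'$ determines $(N,w)$ up to a common sign.

Finally, a 3-plane is associative for one of its orientations exactly when its contraction with $*\phi$ vanishes \cite{HL}. For the vertical plane this contraction is a non-zero multiple of $p_0\mu$.
\end{proof}

\subsection{Structures over an arbitrary 4-manifold}

\begin{prop}\label{closed}
A form (\ref{psi}) is closed if and only if $h$ is constant, $p_0$ vanishes over the support of $W$, and
\begin{equation}\label{system}
\dx_Vp_1=Jp_0,\qquad\dx_Vp_2=Jp_1-\tfrac12p_0\rho,\qquad\dx_Vp_3=Jp_2-p_1\rho.
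\end{equation}
\end{prop}
\begin{proof}
By (\ref{alg}), $\dx\psi=-\frac12\dx h\wedge\beta^2-\mu\wedge\dx\sigma$. If this vanishes, restriction to $\ker\mu$ gives $\dx h=t\mu$ for some function $t$. Then $0=\dx^2h\equiv-t\beta$, so $h$ is constant. It remains to solve $\dx\sigma\equiv0$. Let $E_1,E_2,E_3$ be the left sides minus the right sides in (\ref{system}). By (\ref{alg}) and Proposition \ref{der},
\begin{equation}\label{resid}
\dx\sigma\equiv E_1\wedge\alpha_1+E_2\wedge\alpha_2+E_3\wedge\alpha_3+p_0\sum S_{im}e^{(m)}\wedge v^{(i)}.
\end{equation}
The first and third terms have degrees 1 and 3 in the $e^i$. The other two have degree 2, and their coefficient matrices in the basis $e^{(m)}\wedge v^{(i)}$ are skew and symmetric respectively. So all four vanish separately, which means $E_k=0$ and $p_0S=0$. By Proposition \ref{der} and continuity, the last equation is the condition on the support.
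\end{proof}

\begin{teo}\label{canon}
For any positive function $q$ on $S_M$, the form
\[ \phi_q=q^{-3/4}\alpha_0+q^{1/4}(\mu\wedge\beta-\alpha_2) \]
is a natural $G_2$ structure with associative fibres. It is co-calibrated if and only if $q-\frac12r(u,u)$ is constant on each fibre. In particular,
\begin{equation}\label{q}
q=1+\tfrac14|r_0|^2+\tfrac12r_0(u,u)
\end{equation}
defines a co-calibrated structure over every oriented Riemannian 4-manifold. It equals $\phi_0$ when $M$ is Einstein.
\end{teo}
\begin{proof}
Take $N=q^{1/4}$, $w=q^{-3/4}$ and $\tau=iq^{1/2}$ in (\ref{nat}). Then $h=1$ and $p=(0,-1,0,q)$, and the conditions of Proposition \ref{closed} reduce to $\dx_Vq=\rho$. The function (\ref{q}) solves this equation, and $q\geq1+\frac14|r_0|^2-\frac12|r_0|\geq\frac34$.
\end{proof}

The metric of $\phi_q$ is the Sasaki metric multiplied by $q^{1/2}$ on horizontal vectors and by $q^{-1/2}$ on vertical ones. We now find all the solutions.

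\begin{teo}\label{class}
1. A function $p_0$ on $S_M$ is the first coefficient in (\ref{psi}) of some co-calibrated natural structure if and only if it vanishes over the support of $W$ and $\dx_VJp_0=0$.\\
2. For such $p_0$, the system (\ref{system}) is solved by three successive integrations along the fibres. Two solutions with the same $p_0$ differ by
\begin{equation}\label{hom}
\bigl(0,\ \ s_1,\ \ \dx s_1(u)+s_2,\ \ \tfrac12(\Hess s_1-s_1r)(u,u)+\dx s_2(u)+s_3\bigr),
\end{equation}
with arbitrary $s_1,s_2,s_3\in C^\infty(M)$. The co-calibrated natural structures are, up to sign, the pairs of a constant $h>0$ and such a solution with $\Delta(p)>0$.\\
3. If $W\neq0$ on a dense set, they are exactly the forms with $h>0$ constant and $p$ equal to (\ref{hom}), where $s_1$ has no zeros and $3p_2^2>4p_1p_3$. All have associative fibres. If $W=0$ on a non-empty open set, some of them have non-associative fibres.
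\end{teo}
\begin{proof}
The conditions in 1 are necessary by Proposition \ref{closed}. Assume them. A fibrewise closed 1-form has a unique fibrewise primitive of mean zero, because $S^3$ is simply connected, and this primitive is smooth on $S_M$. So we can choose $p_1$ with $E_1=0$. For any $p_2,p_3$, formula (\ref{resid}) then gives
\[ -\dx(\mu\wedge\sigma)=\mu\wedge(E_2\wedge\alpha_2+E_3\wedge\alpha_3). \]
Differentiate, using $\beta\wedge\alpha_k=0$ and $\dx\alpha_2\equiv\dx\alpha_3\equiv0$:
\begin{equation}\label{bianchi}
\dx E_2\wedge\alpha_2+\dx E_3\wedge\alpha_3\equiv0.
\end{equation}
The part of degree 3 in the $v^i$ is $\dx_VE_2\wedge\alpha_2=0$, whence $\dx_VE_2=0$. We may therefore change $p_2$ so that $E_2=0$. Now (\ref{bianchi}) gives $\dx_VE_3=0$, and we change $p_3$ so that $E_3=0$. Call the resulting solution $\bar p$.

When $p_0=0$, the first equation of (\ref{system}) says that $p_1=s_1$ comes from $M$. For functions on $M$ we have $Js=\dx_V(\dx s(u))$ and $J(\dx s(u))=\frac12\dx_V(\Hess s(u,u))$. The other two equations then give (\ref{hom}). With Propositions \ref{lin} and \ref{closed}, this proves 2.

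To finish 1 we must achieve $\Delta>0$. Let $\varepsilon$ be a positive function on $M$, and add to $\bar p$ the solution (\ref{hom}) with $s_1=-\varepsilon^{-2}$, $s_2=0$ and $s_3=\varepsilon^{-4}$. The rescaled coefficients $\tilde p_k=\varepsilon^{k+1}p_k$ are
\begin{gather*}
\tilde p_0=\varepsilon\bar p_0,\qquad\tilde p_1=-1+\varepsilon^2\bar p_1,\qquad\tilde p_2=\varepsilon^3\bar p_2+2\dx\varepsilon(u),\\
\tilde p_3=1+\varepsilon^4\bar p_3-3\dx\varepsilon(u)^2+\varepsilon\,\Hess\varepsilon(u,u)+\tfrac12\varepsilon^2r(u,u).
\end{gather*}
We can make $\varepsilon$, $|\dx\varepsilon|$ and $|\Hess\varepsilon|$ smaller than any prescribed positive continuous function: sum a compactly supported partition of unity with small enough positive coefficients. The fibres being compact, $\tilde p$ can thus be made uniformly close to $(0,-1,0,1)$, where $\Delta=4$. Since $\Delta(\tilde p)=\varepsilon^{10}\Delta(p)$, we get $\Delta(p)>0$.

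In 3, density forces $p_0=0$, and then $\Delta=p_1^2(3p_2^2-4p_1p_3)$. If $W$ vanishes on an open set, any non-zero function on $M$ supported there satisfies the conditions of 1.
\end{proof}

A $G_2$ structure has a compatible connection with skew torsion if and only if $\dx{*\phi}=\theta\wedge*\phi$ for some 1-form $\theta$, cf. \cite{FI}. The theorem determines these as well.

\begin{coro}
A natural structure with $\dx{*\phi}=\theta\wedge*\phi$ is conformal to a co-calibrated natural structure.
\end{coro}
\begin{proof}
The hypothesis is conformally invariant, so assume $h=1$. Then $-\mu\wedge\dx\sigma=\theta\wedge\psi$. Restriction to $\ker\mu$ gives $\theta=t\mu$, so $\mu\wedge\dx\sigma=\frac t2\mu\wedge\beta^2$. As $\beta\wedge\dx\sigma=0$, we get $t=0$.
\end{proof}

\subsection{The case of the Sasaki metric}

In this subsection $\phi$ need not be natural. For $t>0$ let $\phi^t$ be obtained from $\phi$ by replacing each $v^i$ with $tv^i$. This changes the radius of the fibres.

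\begin{teo}\label{sasaki}
The following are equivalent.\\
1. $M$ is Einstein.\\
2. The Sasaki metric is induced by a co-calibrated $G_2$ structure with associative fibres.\\
3. The Sasaki metric is induced by a $G_2$ structure $\phi$ such that $\phi^t$ is co-calibrated for three values of $t$.
\end{teo}
\begin{proof}
The form $\phi_0$ shows that 1 implies 2. Decompose forms by horizontal and vertical degree. Then $\dx=\dx_V+\dx_H+\dx_R$, with bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$. Here $\dx_H=\sum e^a\wedge\nabla_a$ differentiates along parallel transport, and $\dx_R=\sum_{a<b}e^a\wedge e^b\wedge(R(e_a,e_b)u\,\lrcorner\ \cdot\,)$, the contraction being vertical. Put $\psi=*\phi$. Each component of $\dx{*\phi^t}$ is a power of $t$ times the corresponding component of $\dx_V\psi+t\,\dx_H\psi+t^2\dx_R\psi$. So the condition in 3 is equivalent to
\begin{equation}\label{three}
\dx_V\psi=\dx_H\psi=\dx_R\psi=0.
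\end{equation}
With associative fibres $\psi=\pm\vol+\psi^{2,2}$, where $\vol=f^*\vol_M$. The three terms then have different bidegrees, so 2 implies 3.

Assume (\ref{three}) and write $\phi^{0,3}=c\,\alpha_0$. Since $\psi^{4,0}=\pm c\,\vol$, the function $c$ comes from $M$. It is enough to prove $r_0=0$ on $\{c^2<1\}$ and on the interior of $\{c^2=1\}$, whose union is dense.

\medskip\noindent\emph{The set $c^2<1$.} Put $s=\sqrt{1-c^2}$. The associator of the vertical plane $\cal V$ is non-zero and orthogonal to ${\cal V}$ and to ${\cal V}\times{\cal V}$, cf. \cite{HL}. If $n$ is its unit direction, then $\cal V$ is Lagrangian in $n^\perp\simeq\C^3$. So in some orthonormal coframe adapted to the splitting, with $n^\flat$ in place of $\mu$, $\phi$ has the form (\ref{nat}) with $N=|w|=1$ and $\tau=i$. Choosing the sign of $n$, we get
\[ \psi^{1,3}=s\,n^\flat\wedge\alpha_0,\qquad\psi^{3,1}=s\sum(\Theta v_i\lrcorner\,\vol)\wedge v^i, \]
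where $(v_i)$ is dual to $(v^i)$ and $\Theta$ is an isometry from $\cal V$ onto $n^\perp\subset T_xM$. By $\dx_V\psi^{3,1}=0$, $\Theta$ is the differential of an isometric immersion $S^3\to T_xM$. The Gauss equation makes this immersion umbilic, hence a congruence. Thus $\Theta$ is the restriction of some $\Gamma_x\in O(T_xM)$, and $n=\pm\Gamma u$.

Let $Q=s\Gamma^T$. The equations $\dx_H\psi^{1,3}=0$ and $\dx_H\psi^{3,1}=0$ say that $(\nabla_XQ)Y$ is symmetric and trace-free in $X,Y$. The tensor $T(X,Y,Z)=s^{-2}\langle(\nabla_XQ)Y,QZ\rangle$ satisfies $T(X,Y,Z)+T(X,Z,Y)=2\theta(X)\langle Y,Z\rangle$, with $\theta=\dx\log s$. The symmetry then forces
\[ T(X,Y,Z)=\theta(X)\langle Y,Z\rangle+\theta(Y)\langle X,Z\rangle-\theta(Z)\langle X,Y\rangle, \]
whose trace is $-2\theta(Z)$. So $\theta=0$, and $\Gamma$ is parallel and commutes with every $R(X,Y)$. Finally, $\dx_R\psi^{1,3}=0$ gives $R(X,Y)u=0$ for $X,Y\perp\Gamma u$. Applying $\Gamma$, we find $R(X,Y)Z=0$ whenever $Z\perp X,Y$. Hence $r(X,Z)=0$ for $X\perp Z$, and $r_0=0$.

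\medskip\noindent\emph{The interior of $c^2=1$.} Work on a connected open subset, where the fibres are associative. Identify $T_xM$ with $\HH$, and $\Lambda^2_+$ with $\im\HH$ by $\omega_p=\langle p\,\cdot,\cdot\rangle$. The indices $1,2,3$ refer to the standard basis $\mathbf{i},\mathbf{j},\mathbf{k}$. After reversing the orientation of $M$ if necessary, the normal form of an associative plane gives
\[ \phi=\eta^{123}-\sum\eta^i\wedge\omega_i,\qquad\pm\psi=\vol-\sum\eta^{(i)}\wedge\omega_i, \]
with $(\eta_i)$ a vertical orthonormal frame. Replacing $\phi$ by $-\phi$ if necessary, $\eta_p(u)=(g(u)p)u$ with $g:S^3\to SO(3)$. We examine the three equations (\ref{three}).

The first says that each $\eta_p$ is divergence-free on the fibres.

For the second, take a frame of $M$ with vanishing covariant derivative at $x$. The horizontal derivative of $(\eta_i)$ is then a skew matrix of 1-forms, with entries $\lambda_1,\lambda_2,\lambda_3$. The equation reads $\lambda_i\wedge\omega_j=\lambda_j\wedge\omega_i$, that is, $I_j\lambda_i=I_i\lambda_j$ for the complex structures $I_i$ of the $\omega_i$. This gives $I_i\lambda_i=-I_j\lambda_j$ for all $i\ne j$, so all $\lambda_i$ vanish. Hence $\eta$ is invariant under parallel transport, and so under the holonomy group. Let $\g$ be the Lie algebra generated by the $R(X,Y)$ at $x$; it lies in the holonomy algebra. For the rotations $u\mapsto au\bar b$ in the connected group of $\g$, we obtain
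\begin{equation}\label{equiv}
g(au\bar b)=\Ad_a\,g(u)\,\Ad_a^{-1}.
\end{equation}

For the third, put $R_p=\sum_{a<b}\omega_p(e_a,e_b)R(e_a,e_b)$. Then $R_pu=(Ap)u+u(Bp)$, where $A,B$ are endomorphisms of $\im\HH$, $A$ is symmetric, and $B=0$ if and only if $r_0=0$ at $x$, cf. \cite{Besse}. The equation is $\sum R_iu\times\eta_i=0$, or equivalently
\begin{equation}\label{sym}
g(u)^T(A+\Ad_uB)\quad\mbox{is symmetric for all }u\in S^3.
\end{equation}

A subalgebra of $\mathfrak{so}(4)$ either contains one of the two simple ideals, or is the stabilizer of a vector, or is abelian. We prove $B=0$ in each case. Note that the $\Ad_u$ span all $3\times3$ matrices, so a matrix $B'$ with $\Ad_uB'$ always symmetric is zero.

(a) $\g$ contains the right multiplications. Then $g$ is constant. Averaging (\ref{sym}) over $u$ shows that $g^TA$ is symmetric. So $g^T\Ad_uB$ is always symmetric, and $B=0$.

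(b) $\g$ contains the left multiplications. Then $g(u)=\Ad_ug_0\Ad_u^{-1}$ and $\eta_p(u)=u\,g_0(\bar upu)$. The divergence at $u=1$ is $-\sum\langle g_0[z,p],z\rangle$, summed over $z=\mathbf{i},\mathbf{j},\mathbf{k}$. It vanishes for all $p$ only if $g_0$ is symmetric. The matrix (\ref{sym}) is then $\Ad_ug_0\Ad_u^{-1}A+\Ad_ug_0B$. The entries of its first term are matrix coefficients of the irreducible representations of $SO(3)$ of dimensions 1 and 5, and those of the second belong to dimension 3. So each term is symmetric, and $B=0$.

(c) $\g$ is the stabilizer of a vector, which we may take to be $1$. Then $B=-A$, and $g(1)=\mathrm{Id}$ by (\ref{equiv}). Differentiating (\ref{sym}) at $u=1$ shows that $\mathrm{ad}_z\,A$ is symmetric for every $z\in\im\HH$. Hence any two of the three eigenvalues of $A$ add up to zero, and $A=B=0$.

(d) $\g$ is abelian. We may assume it lies in the algebra of rotations of the two summands of $\HH=\C\oplus\C\mathbf{j}$, with angles $\theta_1,\theta_2$ and generators $\partial_1,\partial_2$. By the pair symmetry and the Bianchi identity, the only non-zero curvature endomorphisms of coordinate planes are $k_1\partial_1$ and $k_2\partial_2$, for the two summands. Thus $R_2=R_3=0$ and $R_1=k_1\partial_1+k_2\partial_2$, and we must show $k_1=k_2$. Condition (\ref{sym}) says that $R_1u$ is a multiple of $\eta_1(u)$. If exactly one $k_i$ were non-zero, $\eta_1=\pm\partial_i/|\partial_i|$ would not extend continuously across the circle where $\partial_i=0$. So assume $k_1k_2\neq0$. Then (\ref{equiv}) holds for the whole torus, which rotates $\omega_2,\omega_3$ through the angle $\theta_1+\theta_2$. Use the coordinates $u=\cos t\,e^{\mathbf{i}\theta_1}+\sin t\,e^{\mathbf{i}\theta_2}\mathbf{j}$. Let $n=n_1(t)\partial_1+n_2(t)\partial_2$ be a unit field orthogonal to $\eta_1$. For the right sign of $n$,
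\[ \eta_2=\cos\Phi\,\partial_t+\sin\Phi\,n,\qquad\eta_3=-\sin\Phi\,\partial_t+\cos\Phi\,n, \]
where $\Phi=\pm(\theta_1+\theta_2)+F(t)$. Since $\mathrm{div}\,\partial_t=2\cot2t$ and $\mathrm{div}\,n=0$, the vanishing of both divergences gives $2\cot2t\pm(n_1+n_2)=0$. At $t=\pi/4$ we find $n\parallel\partial_1-\partial_2$. Hence $\eta_1\parallel\partial_1+\partial_2$ there, and $k_1=k_2$.
\end{proof}

\section{The stricter classes}

\subsection{The nearly parallel case}

We first isolate a fact about an ordinary differential equation.

\begin{prop}\label{ode}
Let $K,m\in\R$. There is no function $\tau=x+iy$ on an interval of the real variable $t$, with $y>0$ and $(K+\tau^2)(m+\tau t)\neq0$, such that
\[ \dot\tau=\frac{K+\tau^2}{m+\tau t},\qquad4y\ddot y+5|\dot\tau|^2=0. \]
\end{prop}
\begin{proof}
Choose $z$ with $z^2=K+\tau^2$, and put $P=(m\tau-Kt)/z$, $Q=(m+\tau t)/z$ and $\delta=m^2+Kt^2$. The first equation gives
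\[ \dot\tau=z/Q,\qquad\dot z=\tau/Q,\qquad\dot P=0,\qquad\dot Q=t/Q,\qquad\ddot\tau=P/Q^3. \]
So $P$ and $Q^2-t^2$ are constant. Moreover $\im(P\bar Q)=\delta y/|z|^2$. Multiplied by $\delta|Q|^6/|z|^2$, the second equation becomes $4\,\im(P\bar Q)\,\im(P\bar Q^3)+5\delta|Q|^4=0$, that is,
\[ 2|P|^2|Q|^2\,\re(Q^2)=2\,\re(P^2\bar Q^4)-5\delta|Q|^4. \]
Its square is an identity between polynomials in $t$. The coefficient of $t^{12}$ gives $K=0$. We may then take $z=\tau$, so $P=m$, and the coefficient of $t^8$ gives $4m^4=9m^4$. Thus $P=0$ and $\ddot\tau=0$. The second equation now gives $\dot\tau=0$, against the first.
\end{proof}

\begin{teo}\label{np}
A natural $G_2$ structure satisfies $\dx\phi=\lambda\,{*\phi}$ with $\lambda$ constant if and only if $M$ has constant sectional curvature $K>0$ and
\[ \phi=\re\Bigl(w\bigwedge_{j=1}^3\bigl(v^j+i\sqrt K\,e^j\bigr)\Bigr)\pm\sqrt{\tfrac32}\,K|w|\,\mu\wedge\beta \]
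for a constant $w\in\C^*$. Then $\lambda^2=6|w|^{-2/3}$.
\end{teo}
\begin{proof}
\emph{Step 1: reduction to constant curvature.} Use (\ref{nat}) and wedge the equation with $\mu\wedge\beta$, as is done in \cite{A2} for $\lambda=0$. Since $\beta\wedge\dx\Omega=0$, we get $N=\lambda\kappa/2$. So $\lambda\neq0$ and $\dx{*\phi}=0$, and $\kappa$ and $N$ are constant by Proposition \ref{closed}. With $\nu=\lambda N$, what remains is $\dx\,\re\Omega=-\nu\mu\wedge\im\Omega$ and $\mu\wedge\dx\,\im\Omega=0$. Hence $\dx\Omega=\mu\wedge{\cal L}_\xi\Omega$, and ${\cal L}_\xi\Omega$ has the same real part as $i\nu\Omega$. Both lie in $\Lambda^{3,0}+\Lambda^{2,1}$ of $\ker\mu$, because $\Omega$ is decomposable. The real part is injective on that space. Therefore
\begin{equation}\label{SE}
\dx\Omega=i\nu\,\mu\wedge\Omega.
\end{equation}
On the other hand, (\ref{cartan}) gives $D\zeta^i=\tau\mu\wedge\zeta^i+{\cal R}^i+(\dx\tau-\tau^2\mu)\wedge e^i$, and $\dx\Omega=\dx\log w\wedge\Omega+w\sum D\zeta^i\wedge\zeta^{(i)}$. Contract (\ref{SE}) with $\xi$ and take the coefficient of $e^j\wedge\zeta^{(i)}$:
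\[ \langle R(e_j,u)u,e_i\rangle=(\xi\tau-\tau^2)\delta_{ij}. \]
All planes through any $u$ thus have the same curvature. By Schur's theorem $M$ has constant curvature $K$, and ${\cal R}^i=-K\mu\wedge e^i$.

\medskip\noindent\emph{Step 2: the equations for $\tau$.} Put $\chi=\dx\tau-(K+\tau^2)\mu$. Then $\chi(\xi)=0$ and $D\zeta^i=\tau\mu\wedge\zeta^i+\chi\wedge e^i$. The terms of (\ref{SE}) with two factors $e^i$ show that $\chi=\sum c_i\zeta^i=:c\cdot\zeta$ for some complex vector $c=a+ib$. The remaining terms give
\begin{equation}\label{logw}
\dx\log w=(i\nu-3\tau)\mu+c\cdot e\quad\mbox{modulo }\zeta^1,\zeta^2,\zeta^3.
\end{equation}
From $\dx^2\tau=0$ we get $\sum\bigl(Dc_i-\tau c_i\mu-(K+\tau^2)e^i-c_i\,c\cdot e\bigr)\wedge\zeta^i=0$. By Cartan's lemma,
\begin{equation}\label{Dc}
Dc_i=\tau c_i\mu+(K+\tau^2)e^i+c_i\,c\cdot e+\sum c_{ij}\zeta^j,\qquad c_{ij}=c_{ji}.
\end{equation}
Let $\tilde v=\re\zeta$, so that $\zeta=\tilde v+iye$ and
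\[ \dx x=\re(K+\tau^2)\mu+a\cdot\tilde v-yb\cdot e,\qquad\dx y=2xy\mu+b\cdot\tilde v+ya\cdot e. \]
As $\kappa$ is constant, $\dx\log w=-\frac3{2y}\dx y+i\,\dx\vartheta$ with $\vartheta=\arg w$. Substituting $\tilde v=-iye$ in (\ref{logw}) and separating real and imaginary parts, we find
\begin{equation}\label{phase}
\dx\vartheta=(\nu-3y)\mu+\tfrac5{2y}\,a\cdot\tilde v-\tfrac12b\cdot e.
\end{equation}
Thus $\dx\vartheta-\frac5{2y}\dx x=H\mu+2b\cdot e$ for a real function $H$. Differentiating,
\[ \tfrac5{2y^2}\,\dx y\wedge\dx x\equiv-H\beta+2\sum Db_i\wedge e^i. \]
The coefficients of $v^j\wedge v^i$, and then those of $v^j\wedge e^i$, give
\begin{equation}\label{KE}
a\wedge b=0,\qquad H\delta_{ij}+2\,\im c_{ij}+\tfrac5{2y}(a_ia_j+b_ib_j)=0.
\end{equation}

\medskip\noindent\emph{Step 3: $c$ vanishes.} Suppose $c\neq0$ on an open set. Since $a\wedge b=0$, we can choose the frame locally so that $c=(\gamma,0,0)$. For $p=2,3$, equation (\ref{Dc}) becomes $\gamma\omega^p_1=(K+\tau^2)e^p+\sum c_{pj}\zeta^j$. Writing $\omega^p_1=\sum(k_{pj}v^j+l_{pj}e^j)$ with real coefficients, we get $c_{pj}=\gamma k_{pj}$ and $\gamma(l_{pj}-\tau k_{pj})=(K+\tau^2)\delta_{pj}$. As $\tau$ is not real, there are real functions $k,l$ with
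\[ \omega^p_1=kv^p+le^p,\qquad c_{pp}=\gamma k,\qquad\gamma(l-k\tau)=K+\tau^2. \]
Insert this in the curvature equation $\dx\omega^p_1+\sum_{j}\omega^p_j\wedge\omega^j_1=v^p\wedge v^1+Ke^p\wedge e^1$:
\[ \bigl(\dx k+(1+k^2)v^1+kl\,e^1\bigr)\wedge v^p+\bigl(\dx l+kl\,v^1+(K+l^2)e^1\bigr)\wedge e^p\equiv0. \]
This holds for both $p=2$ and $p=3$, so both brackets are multiples of $\mu$.

Now follow an integral curve of the vertical field dual to $v^1$, with a prime for the derivative. Then $k'=-1-k^2$, $l'=-kl$, $\tau'=\gamma$ and $\tau''=c_{11}$. For a suitable parameter $s$ and a real constant $m$, we have $k=\cot s$ and $l=-m/\sin s$. Subtracting the $22$ entry from the $11$ entry of (\ref{KE}) gives $y''-ky'+\frac5{4y}|\tau'|^2=0$. In the variable $t=\cos s$, on an interval where $t\ne0$, this equation and $\tau'(l-k\tau)=K+\tau^2$ are exactly those excluded by Proposition \ref{ode}.

\medskip\noindent\emph{Step 4: conclusion.} With $c=0$, equation (\ref{Dc}) gives $K+\tau^2=0$. So $K>0$, $\tau=i\sqrt K$, and $|w|$ is constant. Equation (\ref{phase}) reads $\dx\vartheta=(\nu-3\sqrt K)\mu$. Since $\mu$ is a contact form, $\vartheta$ is constant and $\nu=3\sqrt K$. Together with $\nu=\lambda^2\kappa/2$, $\kappa=|w|^{2/3}\sqrt K$ and $N\kappa=\lambda\kappa^2/2$, this gives the stated constants. Conversely, for these constants $D\zeta^i=\tau\mu\wedge\zeta^i$. Hence (\ref{SE}) holds, and $\dx\phi=-N\kappa\beta^2-\nu\mu\wedge\im\Omega=\lambda\,{*\phi}$.
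\end{proof}

\subsection{The parallel case}

For a compact base the obstruction is topological. The argument uses standard tools, in the spirit of Baraglia's result on fibrations over 3-manifolds \cite{Ba}.

\begin{prop}\label{top}
If $M$ is compact, $S_M$ has no parallel $G_2$ structure, whatever the metric.
\end{prop}
\begin{proof}
A parallel structure is Ricci-flat. By the Cheeger--Gromoll theorem \cite{Besse}, the universal cover $S_{\tilde M}$ is then isometric to $\R^k\times Z$ with $Z$ compact and simply connected. Its real Pontryagin class is $2f^*p_1(\tilde M)$, and this is zero. Indeed, if $\tilde M$ is not compact then $H^4(\tilde M)=0$. If it is compact then $\chi(\tilde M)=2+b_2>0$, and $f^*$ vanishes on $H^4$ by the Gysin sequence.

The parallel form descends to $T^k\times Z$, which therefore has $p_1=0$. On a compact manifold with parallel $\phi$, the number $\int p_1\wedge\phi$ is a non-zero multiple of $\int|R|^2$, cf. \cite[Section 10.2]{Joy}. So $Z$ is flat, hence a point, and $S_{\tilde M}$ is contractible. The Gysin sequence now gives $H^0(\tilde M)\simeq H^4(\tilde M)\simeq H^8(\tilde M)$, which is absurd.
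\end{proof}

\subsection{Some examples}

The manifold $S^2\times T^2$ has no Einstein metric, since a compact Einstein 4-manifold with zero Euler characteristic is flat \cite{Besse}. For the product of the unit sphere and a flat torus, (\ref{q}) becomes $q=1+\frac12|u'|^2$, where $u'$ is the component of $u$ tangent to $S^2$. The structure $\phi_q$ is co-calibrated with associative fibres. By Theorem \ref{sasaki}, no structure with these two properties induces the Sasaki metric of any metric on $S^2\times T^2$.

For $\C\mathbb{P}^2$ with the Fubini--Study metric, $W$ has no zeros. Part 3 of Theorem \ref{class} then lists all co-calibrated natural structures on the Aloff--Wallach space $S_M$. By Theorem \ref{np}, none of them is nearly parallel.

For $M=\R^4$, take any $F\in C^\infty_c(\R^4\times\R)$ and put
\[ p_k(x,u)=\int_\R t^{3-k}F(x+tu,t)\,\dx t,\qquad k=0,\dots,3. \]
Differentiation under the integral gives $\dx_Vp_{k+1}=Jp_k$, which is (\ref{system}). Adding these functions to $(0,-T,0,T)$, with $T$ a large constant, we obtain co-calibrated natural structures. The fibres on which $p_0$ does not vanish identically are not associative.

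\end{document}
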